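\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{\mathscr{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[A short proof of two-term asymptotics]{A short proof of the two-term
asymptotics for transfer operators induced by Parry polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short, elementary proof of the main theorem of Cornean,
Herbst and S{\o}rensen \cite{CHS}. Let $\W$ be the transfer operator of
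$x\mapsto\beta x-\lfloor\beta x\rfloor$, and assume that all roots of the Parry
polynomial of $\beta$, except $\beta$ itself, have modulus at most $\rho<1$.
The theorem says that for smooth $F$ one has, in $L^\infty$,
\[
\W^rF=u\int_0^1F\dd x+\beta^{-r}\big(F(1)-F(0)\big)v
+\mathcal{O}\big(\beta^{-(1+\varepsilon)r}\big),
\]
with a step function $u$ and a piecewise affine function $v$. We derive it from
one identity, which relates $\W^rF$ to the iterates of $F'$. The resulting
inequality is used twice, first for $F'$ and then for $F$.

The argument needs only $F\in C^2$, allows every $\varepsilon\in(0,1)$ with
$\beta^{-\varepsilon}>\rho$, and also covers eventually periodic expansions
of $1$, a case left open in \cite{CHS}. We show separately that $C^2$ cannot be
replaced by $C^1$, that the range of $\varepsilon$ is optimal up to its
endpoint, and that the hypothesis on $\beta$ is necessary.
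\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The setting}

Fix a non-integer $\beta>1$. For $y\in[0,1]$ and $k\geq0$ put
\[
d(y)=\lfloor\beta y\rfloor,\qquad Ty=\beta y-d(y),\qquad
b_k=T^k1,\qquad a_k=d(b_k).
\]
Thus $b_0=1$ and $b_{k+1}=\beta b_k-a_k\in[0,1)$. The transfer operator of $T$ is
\begin{equation}\label{eq:P}
(\W f)(x)=\beta^{-1}\sum_{k=0}^{a_0}f\Big(\frac{x+k}{\beta}\Big),
\qquad 0\leq x<1,
\end{equation}
where $f$ is a bounded Borel function on $[0,1)$, extended by zero. Leaving out
the point $1$ changes nothing in $L^\infty([0,1])$, on which $\W$ is bounded,
and it makes our identities hold at every point. A change of variable on each
branch of $T$ gives
\begin{equation}\label{eq:dual}
\int_0^1 f(y)\,h(Ty)\dd y=\int_0^1(\W f)(y)\,h(y)\dd y
\end{equation}
for bounded Borel $h$. Taking $h=1$ and using $|\W f|\leq\W|f|$, we get
\begin{equation}\label{eq:markov}
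\int\W f=\int f,\qquad \norm{\W f}_1\leq\norm{f}_1 .
\end{equation}
Here and below, integrals without limits are over $[0,1]$, $\norm{\cdot}_1$ and
$\norm{\cdot}_\infty$ are the norms of $L^1$ and $L^\infty$, and
$\norm{F}_{C^N}=\sum_{j=0}^N\norm{F^{(j)}}_\infty$.

We write $\chi_y$ for the characteristic function of $[0,y)$, so that
$\chi_0=0$ and $\chi_1=\one$ is the constant function. The invariant density
found by Gel'fond \cite{Ge} and Parry \cite{Pa} is
\begin{equation}\label{eq:u}
u=C_0\sum_{k\geq0}\beta^{-k}\chi_{b_k},\qquad
\text{with $C_0>0$ fixed by }\int u=1 .
\end{equation}
It is bounded and non-increasing, and $u\geq C_0$.

\subsection{Finite and eventually periodic Parry sequences}

Define monic polynomials by
\begin{equation}\label{eq:pk}
p_0(z)=1,\qquad p_{k+1}(z)=zp_k(z)-a_k .
\end{equation}
Then $p_k(z)=z^k-a_0z^{k-1}-\cdots-a_{k-1}$ and $p_k(\beta)=b_k$.

One calls $\beta$ a \emph{Parry number} if the orbit $\{b_k\}_{k\geq0}$ is a
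finite set. In that case let $n$ be the first index with
$b_n\in\{0,b_0,\dots,b_{n-1}\}$. The points $b_0,\dots,b_{n-1}$ are distinct and
positive, and $n\geq2$ because $\beta$ is not an integer.

\begin{definition}\label{def}
The \emph{Parry polynomial} of a Parry number $\beta$ is
\[
p=\begin{cases}
p_n & \text{if } b_n=0 \quad\text{(finite case)},\\
p_n-p_m & \text{if } b_n=b_m,\ 1\leq m<n\quad\text{(eventually periodic case)}.
\end{cases}
\]
Since $p(\beta)=0$, we can write $p(z)=(z-\beta)q(z)$. Let $\rho$ be the largest
modulus of a root of $q$. The polynomial $p$ is \emph{Parry-Pisot} if $\rho<1$.
\end{definition}

The finite case is exactly the setting of \cite{CHS}. There $p$, and the
Parry-Pisot property, have the same meaning as here, and $u$ is called $u_1$.

\subsection{Three examples}

\begin{enumerate}[label=(\roman*)]
\item For $p(z)=z^2-a_0z-a_1$ with $a_0\geq a_1\geq1$ we have
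$\rho=a_1/\beta<1$. This is the family studied in \cite{CS}.
\item For $\beta=(3+\sqrt5)/2$ the digits $a_k$ are $2,1,1,\dots$ and
$b_2=b_1$. Hence $p(z)=z^2-3z+1$ and $\rho=1/\beta$. This base is covered by
Theorem~\ref{thm:main}, but not by \cite{CHS}.
\item The Parry polynomial $z^5-z^4-1=(z^2-z+1)(z^3-z-1)$, taken from
\cite{CHS}, has $\rho=1$ although $\beta$ is a Pisot number. By
Theorem~\ref{thm:opt}, the two-term expansion fails for this base.
\end{enumerate}

\section{The Main Results}

\subsection{Asymptotics of $\W^rF$ for twice differentiable $F$}

\begin{theorem}\label{thm:main}
Let $\beta$ be a Parry number whose Parry polynomial is Parry-Pisot. There is a
function $v\neq0$ such that
\begin{itemize}
\item $v$ is a polynomial of degree one on each of the finitely many intervals
into which the points $b_k$ cut $[0,1)$;
\item $\W v=\beta^{-1}v$ and $\int v=0$;
\end{itemize}
and such that the following holds. For each $\varepsilon\in(0,1)$ with
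$\beta^{-\varepsilon}>\rho$ there is $C<\infty$ for which
\begin{equation}\label{eq:main}
\Big\lVert \W^rF-u\int F-\beta^{-r}\big(F(1)-F(0)\big)v\Big\rVert_\infty
\leq C\,\norm{F}_{C^2}\,\beta^{-(1+\varepsilon)r}
\end{equation}
for all $F\in C^2([0,1])$ and all $r\geq1$.
\end{theorem}

We prove this in Section~\ref{sec:main}, which together with the few lines of
Appendix~\ref{app} is self-contained.

\begin{remark}
Admissible values of $\varepsilon$ exist because $\rho<1$, and
$\norm{F}_{C^2}\leq\norm{F}_{C^N}$ for $N\geq2$. So Theorem~\ref{thm:main}
contains \cite[Theorem 2.1]{CHS}, with $v_1=4v$ and $N_0=2$ in the notation
used there. It also answers the question in \cite[Remark 2.4]{CHS} about
eventually periodic digits. The case $n=2$ with finite digits is due to Cornean
and S{\o}rensen \cite{CS}, and one-term estimates for special bases were
obtained in \cite{CHM,HMS}.

The proofs in \cite{CHS,CS} expand $F$ to high order in Bernoulli polynomials on
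each cell of a fine partition. They transport these polynomials back to $[0,1]$,
analyze $\W$ on spaces of piecewise polynomials, and tune the depth of the
partition against several error terms. None of these steps is needed below.
\end{remark}

\begin{remark}
The idea of commuting a transfer operator with differentiation is not ours. It
is developed systematically by Butterley, Kiamari and Liverani \cite{BKL}, who
also give earlier references. For piecewise affine Markov maps,
\cite[Theorem 2.4]{BKL} describes the spectrum on piecewise Sobolev spaces. Its
proof uses Lasota-Yorke inequalities, compact embeddings and the
Hennion-Nussbaum bound on the essential spectral radius. We expect that
\eqref{eq:main} can also be deduced from that result, after relating the Markov
matrix to $p$ and identifying the two leading spectral projections.

Our identity \eqref{eq:key} is an integrated form of the commutation relation
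\cite[Lemma 2.7]{BKL}. The difference is that we keep the constants of
integration exactly, and choose them so that the error is a multiple of the
single function $\one-u$. A geometric series then replaces the theory of
quasi-compact operators.
\end{remark}

\begin{remark}
Formula \eqref{eq:chi} for the image of a characteristic function is well known;
see Suzuki \cite[Section 4]{Su}, and Mori \cite{Mo1} for the renewal equations
built on formulas of this kind. The condition $\rho<1$ and one-term bounds of
order $\beta^{-r}$ also occur in the theory of $\beta$-adic van der Corput
sequences \cite{Ni,Mo2}. In the finite case, our intermediate bound
\eqref{eq:first} is contained in \cite[Corollary 2.8(iv)]{CHS}. Whatever we use
from these sources is proved again here.
\end{remark}

\subsection{Optimality of the hypotheses and of the exponent}

The next result plays no role in the proof of Theorem~\ref{thm:main}. Observe
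that for $F=\one$ the left hand side of \eqref{eq:main} is
$\norm{\W^r\one-u}_\infty$, whatever $v$ is.

\begin{theorem}\label{thm:opt}
Let $\beta>1$ be a non-integer.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\beta$ is not a Parry number, there is $c>0$ with
$\norm{\W^r\one-u}_\infty\geq c\beta^{-r}$ for all $r\geq1$.
\item If $\beta$ is a Parry number, then $\rho\geq\beta^{-1}$, and there is
$c>0$ with $\norm{\W^r\one-u}_\infty\geq c(\rho/\beta)^r$ for all $r\geq1$.
\item If $\beta$ is a Parry number and $\rho<1$, then \eqref{eq:main} with
$\norm{F}_{C^1}$ in place of $\norm{F}_{C^2}$ is false for every
$\varepsilon>0$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:opt} contains the proof.

\begin{remark}
Consequently \eqref{eq:main} holds for some $\varepsilon>0$ if and only if
$\beta$ is a Parry number with a Parry-Pisot polynomial. In that case the least
possible $N_0$ is $2$, and the supremum of the possible $\varepsilon$ is
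$\ln(1/\rho)/\ln\beta$. For the quadratic family this supremum equals
$1-\ln a_1/\ln\beta$, the threshold conjectured in \cite[Section 1.2]{CS}.
\end{remark}

\section{Proofs of the Main Results}

From now on we use the notation
\[
L=\beta\W,\qquad e=\one-u .
\]
For $x\in[0,1)$ and $y\in[0,1]$, the value $(L\chi_y)(x)$ is the number of
integers $k\geq0$ with $x+k<\beta y=d(y)+Ty$. Every $k<d(y)$ is counted, no
$k>d(y)$ is, and $k=d(y)$ is counted exactly when $x<Ty$. Therefore
\begin{equation}\label{eq:chi}
L\chi_y=d(y)\one+\chi_{Ty}.
\end{equation}
The following consequence is checked in Appendix~\ref{app}.

\begin{lemma}\label{lem}
We have $Lu=\beta u$. If $\beta$ is a Parry number, then $u$ and all $L^je$
belong to $V=\operatorname{Span}\{\chi_{b_0},\dots,\chi_{b_{n-1}}\}$, and
$q(L)e=0$. For every $\theta>\rho$ there is $C<\infty$ such that
\begin{equation}\label{eq:decay}
\norm{L^je}_\infty\leq C\theta^j,\qquad j\geq0 .
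\end{equation}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

Put $\theta=\beta^{-\varepsilon}$, so that $\rho<\theta<1$ and $\beta\theta>1$.
Constants $C$ depend only on $\beta$ and $\varepsilon$.

\medskip\noindent\emph{Step 1: the key identity.}
Let $E_y=\chi_y-yu$. By \eqref{eq:chi}, $Lu=\beta u$ and $\beta y=d(y)+Ty$,
\begin{equation}\label{eq:E}
LE_y=E_{Ty}+d(y)\,e .
\end{equation}
For bounded Borel $g$ define
\[
(Jg)(x)=\int g(y)E_y(x)\dd y=\int_x^1g(y)\dd y-u(x)\int yg(y)\dd y,
\qquad \ell(g)=\int d(y)g(y)\dd y .
\]
Clearly $\norm{Jg}_\infty+|\ell(g)|\leq C\norm{g}_1$. Evaluate \eqref{eq:E} at
$x$, multiply by $g(y)$ and integrate in $y$. The finite sum defining $L$
commutes with the integral, and \eqref{eq:dual} applies with $h(y)=E_y(x)$. We
obtain
\begin{equation}\label{eq:key}
LJg=J\W g+\ell(g)\,e .
\end{equation}
By induction, $L^rJg=J\W^rg+\sum_{k=0}^{r-1}\ell(\W^kg)L^{r-1-k}e$. Hence
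\eqref{eq:decay} gives
\begin{equation}\label{eq:LJ}
\norm{L^rJg}_\infty\leq C\sum_{k=0}^r\theta^{r-k}\norm{\W^kg}_1,\qquad r\geq0 .
\end{equation}

\medskip\noindent\emph{Step 2: the function $v$.}
Set
\begin{equation}\label{eq:v}
w=\ell(u)\sum_{j\geq0}L^je,\qquad v=-Ju-w .
\end{equation}
By Lemma~\ref{lem} the series converges in the finite dimensional space $V$, and
$\norm{L^rw}_\infty\leq C\theta^r$. We have $Lw=w-\ell(u)e$, while
\eqref{eq:key} and $\W u=u$ give $LJu=Ju+\ell(u)e$. Thus $Lv=v$, that is,
$\W v=\beta^{-1}v$. Now \eqref{eq:markov} forces $\int v=0$. Between consecutive
points $b_k$ both $u$ and $w$ are constant, so there $v$ is affine with slope
$u>0$. In particular $v\neq0$.

\medskip\noindent\emph{Step 3: the remainder is controlled by the iterates of $F'$.}
Let $F\in C^1([0,1])$, and put
\[
\delta=F(1)-F(0)=\int F',\qquad g=F'-\delta u,\qquad
R_rF=\beta^r\Big(\W^rF-u\int F\Big)-\delta v .
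\]
Our goal is the bound $\norm{R_rF}_\infty\leq C\theta^r\norm{F}_{C^2}$. From
$F(x)=F(1)-\int_x^1F'$ and $\int F=F(1)-\int yF'(y)\dd y$ we get
$F-u\int F=F(1)e-JF'$. Since $Lu=\beta u$ and $Lv=v$, it follows that
\[
R_rF=L^r\Big(F-u\int F-\delta v\Big)=L^r\big(F(1)e+\delta w-Jg\big).
\]
By \eqref{eq:decay}, Step 2 and \eqref{eq:LJ},
\begin{equation}\label{eq:R}
\norm{R_rF}_\infty\leq C\theta^r\norm{F}_{C^1}
+C\sum_{k=0}^r\theta^{r-k}\norm{\W^kg}_1,\qquad r\geq0 .
\end{equation}

\medskip\noindent\emph{Step 4: using \eqref{eq:R} twice.}
First, \eqref{eq:markov} gives $\norm{\W^kg}_1\leq\norm{g}_1\leq2\norm{F}_{C^1}$.
So \eqref{eq:R} yields $\norm{R_rF}_\infty\leq C\norm{F}_{C^1}$, and since $v$
is bounded,
\begin{equation}\label{eq:first}
\Big\lVert\W^rF-u\int F\Big\rVert_\infty\leq C\beta^{-r}\norm{F}_{C^1},
\qquad F\in C^1([0,1]),\quad r\geq0 .
\end{equation}
Second, let $F\in C^2([0,1])$. Since $\W^kg=\W^kF'-u\int F'$, the bound
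\eqref{eq:first} for $F'$ shows that
$\norm{\W^kg}_1\leq C\beta^{-k}\norm{F}_{C^2}$. Inserting this in \eqref{eq:R},
\[
\norm{R_rF}_\infty\leq C\theta^r\norm{F}_{C^2}\sum_{k\geq0}(\beta\theta)^{-k}
\leq C\theta^r\norm{F}_{C^2}.
\]
Division by $\beta^r$ gives \eqref{eq:main}. \qed

\subsection{Proof of Theorem \ref{thm:opt}}\label{sec:opt}

Note that $\beta^r(\W^r\one-u)=L^r\one-\beta^ru=L^re$.

\medskip\noindent\emph{Proof of (i).}
The orbit of $1$ is infinite, so the points $b_k$ are distinct, and they lie in
$(0,1)$ for $k\geq1$. By \eqref{eq:chi}, $L^r\one$ is a linear combination of
$\chi_{b_0},\dots,\chi_{b_r}$, hence is constant near $b_{r+1}$. By
\eqref{eq:u}, the monotone function $\beta^ru$ drops by at least $C_0/\beta$
across that point. Therefore $\norm{L^re}_\infty\geq C_0/(2\beta)$.

\medskip\noindent\emph{Proof of (ii).}
In the finite case $p(0)=-a_{n-1}=-\beta b_{n-1}$. In the eventually periodic
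case $p(0)=a_{m-1}-a_{n-1}=\beta(b_{m-1}-b_{n-1})$. Either way $p(0)$ is a
non-zero integer, so $\beta\rho^{n-1}\geq1$. As $n\geq2$, this implies
$\rho\geq\beta^{-1}$.

Write $q(z)=(z-\lambda)\tilde q(z)$ with $|\lambda|=\rho$, and put
$f=\tilde q(L)e$. Lemma~\ref{lem} gives
\[
Lf=\lambda f,\qquad (L-\beta)f=(L-\beta)\tilde q(L)\one .
\]
The polynomial $(z-\beta)\tilde q(z)$ has degree $n-1$, so it is a non-trivial
linear combination of $p_0,\dots,p_{n-1}$. By \eqref{eq:cyclic} below,
$(L-\beta)f$ is the same combination of the linearly independent functions
$\chi_{b_0},\dots,\chi_{b_{n-1}}$. Thus $f\neq0$, and the claim follows from
\[
\rho^r\norm{f}_\infty=\norm{\tilde q(L)L^re}_\infty\leq C\norm{L^re}_\infty .
\]

\medskip\noindent\emph{Proof of (iii).}
The set $B=\{0,b_0,\dots,b_{n-1}\}$ contains $0$ and $1$, and $TB\subset B$.
Suppose that $\varphi\in C^\infty([0,1])$ vanishes near $B$. Its $1$-periodic
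extension $\tilde\varphi$ is then smooth, and
$\varphi(Tx)=\tilde\varphi(\beta x)$. So $\varphi\circ T$ is again smooth and
vanishes near $B$, and
$\norm{(\varphi\circ T)'}_\infty\leq\beta\norm{\varphi'}_\infty$.

Fix such a $\varphi\neq0$ and let $F_r=\beta^{-r}\varphi\circ T^r$. By induction
$F_r$ is smooth, $F_r(0)=F_r(1)=0$ and
$\norm{F_r}_{C^1}\leq\norm{\varphi}_{C^1}$. Formula \eqref{eq:P} shows that
$L\big((h\circ T)f\big)=h\,Lf$, whence $L^rF_r=\varphi\,\W^r\one$. By
\eqref{eq:markov} and \eqref{eq:first}, in $L^\infty$,
\[
R_rF_r=\varphi\,\W^r\one-u\int\varphi\,\W^r\one\ \longrightarrow\
u\Big(\varphi-\int\varphi u\Big)\qquad(r\to\infty).
\]
The limit is not zero, because $u\geq C_0$ and $\varphi$ is not constant. This
rules out any bound
$\norm{R_rF}_\infty\leq C\beta^{-\varepsilon r}\norm{F}_{C^1}$ with
$\varepsilon>0$. \qed

\appendix

\section{The invariant subspace}\label{app}

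\begin{proof}[Proof of Lemma \ref{lem}]
By \eqref{eq:chi} we have $L\chi_{b_k}=a_k\one+\chi_{b_{k+1}}$. The series
$\sum_{k\geq0}a_k\beta^{-k}=\sum_{k\geq0}(\beta^{1-k}b_k-\beta^{-k}b_{k+1})$
telescopes to $\beta$. Hence
\[
Lu=C_0\Big(\beta\one+\sum_{k\geq0}\beta^{-k}\chi_{b_{k+1}}\Big)=\beta u .
\]
The same relation, compared with \eqref{eq:pk}, gives by induction
\begin{equation}\label{eq:cyclic}
p_k(L)\one=\chi_{b_k},\qquad k\geq0 .
\end{equation}

Now let $\beta$ be a Parry number. Then $V$ contains every $\chi_{b_k}$, so it
contains $u$ and $e$ and is invariant under $L$. By \eqref{eq:cyclic} and
Definition~\ref{def} we have $p(L)\one=0$, and $e=s(L)\one$ for some polynomial
$s$. Since $L$ multiplies integrals by $\beta$,
\[
s(\beta)=\int s(L)\one=\int e=0 .
\]
Thus $p=(z-\beta)q$ divides $qs$, and $q(L)e=(qs)(L)\one=0$.

Finally, $q(L)$ annihilates the finite dimensional invariant space spanned by
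the functions $L^je$. All eigenvalues of $L$ on this space are therefore roots
of $q$ and have modulus at most $\rho$. This proves \eqref{eq:decay}.
\end{proof}

\end{document}
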